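\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Reg}{Reg}
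\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\Sp}{Span}
\newcommand{\power}[2]{{#1 [\![ #2 ]\!]}}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}

\begin{document}
\title[Dimensions of double zeta spaces]{Dimensions of double zeta spaces and the depth filtration in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang expressed the dimension of the space of Thakur's double zeta values of weight $n$ through the rank of certain points on the $n$th tensor power of the Carlitz module, to be computed separately for each $n$. We show that the dimensions of the spaces of depth at most two are given, in all weights at once, by the counting function of one set of integers: the vanishing orders of an explicit space of power series. We prove a corresponding identity in every depth, and deduce that bases can be chosen compatibly as the weight grows. Over a prime field we obtain a closed formula in terms of digits, and we find the exact weight at which it first fails.
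\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical theory}
The real double zeta values of weight $n$, together with $(2\pi\sqrt{-1})^n$, span a $\QQ$-vector space whose dimension is predicted by a conjecture of Zagier. The prediction involves the cusp forms of weight $n$ for $\mathrm{SL}_2(\ZZ)$ and is a quasi-polynomial in $n$. Gangl, Kaneko and Zagier \cite{GKZ06} proved that it is an upper bound. This paper studies how the corresponding dimension over function fields depends on $n$.

\subsection{The main results}
Let $A=\FF_q[\theta]$, where $q$ is a power of a prime $p$, and put $k=\FF_q(\theta)$ and $k_\infty=\laurent{\FF_q}{1/\theta}$. An \emph{index} is a possibly empty tuple $\fs=(s_1,\dots,s_r)$ of positive integers. Its weight is $|\fs|=\sum s_i$ and its depth is $\dep\fs=r$. Put
\[
S_{<d}(\fs)=\sum_{\substack{a_1,\dots,a_r\in A\text{ monic}\\ d>\deg a_1>\dots>\deg a_r}}\frac{1}{a_1^{s_1}\cdots a_r^{s_r}},
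\qquad \zeta_A(\fs)=\lim_{d\to\infty}S_{<d}(\fs)\in k_\infty,
\]
with $S_{<d}(\emptyset)=1$ for $d\ge0$. The $\zeta_A(\fs)$ are Thakur's multizeta values (MZV's) \cite{T04}. Let $\cZ_n$ be the $k$-span of those of weight $n$, and $\cZ_n^{r}$ the $k$-span of those of weight $n$ and depth at most $r$. An integer is called \emph{$A$-even} if it is divisible by $q-1$, and \emph{$A$-odd} otherwise.

Let $\tilde\pi$ be the Carlitz period and put
\[
d_n=\dim_k\Sp_k\{\tilde\pi^n,\zeta_A(1,n-1),\dots,\zeta_A(n-1,1)\}.
\]
The main theorem of Chang \cite{C16} states that $d_n=n-\lfloor\frac{n-1}{q-1}\rfloor+r_n$, where $r_n$ is the rank of an explicit $\FF_q[t]$-submodule of the $n$th tensor power of the Carlitz module, and it provides an algorithm for $r_n$. Since then $\dim_k\cZ_n$ has been determined by Ngo Dac \cite{ND21}, Chang--Chen--Mishiba \cite{CCM23} and Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP24}. The relations over $k$ and over $\FF_q$ are studied further in \cite{Hu26, IKN26, HHLL26}, and Chen and Harada \cite{CH21} gave lower bounds in fixed depth. The basis theorem allows $\dim_k\cZ_n^r$ to be computed for a given $n$. However, reduction to the basis can increase the depth, and these computations do not relate different weights.

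We show that one object, independent of $n$, governs all weights. Let $y$ be a variable and put $Y=\theta+y$, $\theta_i=\theta^{q^i}$ and $Y_i=Y^{q^i}$. Set
\[
\alpha=\prod_{m\ge1}\frac{\theta-Y_m}{\theta-\theta_m}\in\power{k}{y}^\times,\qquad
E(Y;z)=\sum_{i\ge0}z^{q^i}\prod_{m=1}^{i}\frac{\theta_i-Y_m}{\theta_i-\theta_{m-1}},
\]
and define $P_j\in\power{k}{y}$ by
\[
\frac{\alpha x}{E(Y;\alpha x)}=\sum_{j\ge0}P_jx^j .
\]
Let $W$ be the $k$-span of the $P_j$, and put
\[
\cN_q=\{\ord_y g;\ 0\ne g\in W\},\qquad \rho(n)=\#\{N\in\cN_q;\ N<n\}.
\]
We write $\ell(N)$ for the sum of the base $q$ digits of $N$.

\begin{theorem}\label{T:Two}
The set $\cN_q$ consists of multiples of $q$, and the following hold for all $n\ge2$.
\begin{enumerate}
\item We have
\[
\dim_k\cZ_n^2=n-1-\Big\lfloor\frac{n-1}{q-1}\Big\rfloor+\rho(n).
\]
\item We have $d_n=\dim_k\cZ_n^2+\varepsilon_n$, and so $r_n=\rho(n)-1+\varepsilon_n$, with $\varepsilon_n\in\{0,1\}$. Here $\varepsilon_n=0$ if $n$ is $A$-even, or if $n\le q^2$ and $\ell(n-1)<q-1$. For all other $n$ we have $\varepsilon_n=1$, provided that $q$ is prime or $\ell(n-1)\ge q-1$.
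\end{enumerate}
\end{theorem}

For prime $q$ we compare $\cN_q$ with a set defined by digits. Let $v(N)$ be the $p$-adic valuation of $N$.

\begin{theorem}\label{T:Digit}
Suppose that $q=p$. Put
\[
\cD_p=\{0\}\cup\{N\ge1;\ \ell(N)\le(p-1)v(N)\},\qquad
B_p=\begin{cases}120&\text{if }p=2,\\ 2p^4-p^2&\text{if }p>2.\end{cases}
\]
\begin{enumerate}
\item $\cD_p\subset\cN_p$, and the least element of $\cN_p\setminus\cD_p$ is $B_p$. Hence
\[
\dim_k\cZ_n^2\ \ge\ n-1-\Big\lfloor\frac{n-1}{p-1}\Big\rfloor+\#\{N\in\cD_p;\ N<n\},
\]
with equality if and only if $n\le B_p$.
\item Fix $v\ge1$ and put $K=(p-1)v-1$. As $M\to\infty$, each of $\cD_p$ and $\cN_p$ has $(1+o(1))M^K/K!$ elements $N<p^M$ with $v(N)=v$.
\item $\cN_p$ is not $p$-automatic. In particular $\dim_k\cZ_n^2$ is not eventually a quasi-polynomial in $n$.
\end{enumerate}
\end{theorem}

The range of equality contains all the weights tabulated in \cite{C16}. The table for $q=2$ ends at $n=120$, so the closed formula fails at the very next weight.

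Theorem~\ref{T:Two} comes from a result valid in every depth. Put $L_d=\prod_{m=1}^d(\theta-\theta_m)$. We embed $k[Y]$ in the ring of $k$-valued sequences indexed by $d\ge0$ through $Y\mapsto(\theta_d)_d$, and define
\[
[\fs]=\big(L_d^{|\fs|}S_{<d}(\fs)\big)_{d\ge0},\qquad
\cA=\sum_{\fs}k[Y]\,[\fs],\qquad
F^n=\sum_{\fs}y^{\max(n-|\fs|,0)}k[Y]\,[\fs].
\]
By Thakur's product formula, $\cA$ is a ring and the $F^n$ are ideals. As $y^n\in F^n$, the completion $\widehat\cA=\varprojlim\cA/F^n$ is a $\power{k}{y}$-algebra. Put $\langle\fs\rangle=\alpha^{|\fs|}[\fs]\in\widehat\cA$. Let $\cW^r$ be the $k$-span of the $\langle\ft\rangle$ with $\dep\ft<r$, and let $\cW^r_n$ be its image in $\cA/F^n$.

\begin{theorem}\label{T:All}
Let $q$ be arbitrary and let $r\ge1$.
\begin{enumerate}
\item For every $n\ge1$ there is an explicit isomorphism $k_\infty\otimes_k\cZ_n^r\to k_\infty\otimes_k\cW_n^r$. In particular $\dim_k\cZ_n^r=\dim_k\cW_n^r$.
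\item Both $\dim_k\cZ_n^r$ and $\dim_k\cZ_n^{r+1}/\cZ_n^{r}$ are nondecreasing in $n$.
\item There are sets $\cC_1\subset\cC_2\subset\cdots$, where $\cC_n$ consists of indices of depth $<r$ and weight $<n$, such that the values $\zeta_A(n-|\ft|,\ft)$ with $\ft\in\cC_n$ form a basis of $\cZ_n^r$ for every $n$.
\end{enumerate}
\end{theorem}

Two questions remain open. We do not describe the whole of $\cN_q$ in terms of digits. When $q$ is not prime, we also leave $\varepsilon_n$ undetermined for the $A$-odd $n>q^2$ with $\ell(n-1)<q-1$; this does not affect the formula for $\dim_k\cZ_n^2$.

\subsection{Methods of proof}
Up to a power of $L_d$, a power sum over the monic polynomials of degree $d$ is a polynomial in $\theta_d$. Replacing $\theta_d$ by $Y_d$ deforms each MZV, and we keep this deformation to order $n$. The proof has four steps.
\begin{enumerate}
\item[(I)] \underline{A distribution relation}. The deformed power sums are combinations of the $P_j$ whose coefficients are small at $\infty$ (Proposition~\ref{P:Expand}).
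\item[(II)] \underline{Truncated sums}. We find a $k[Y]$-basis of $\cA$ adapted to the ideals $F^n$ (Theorem~\ref{T:Free}).
\item[(III)] \underline{The identity}. By (I), the deformation of $\zeta_A(n-|\ft|,\ft)$ is $\langle\ft\rangle$ plus small terms. This gives a surjection respecting depth, and (II) shows that it is injective (Theorem~\ref{T:Reg}).
\item[(IV)] \underline{The digit rule}. For prime $q$ we compute a derivative of each $P_j$ in closed form (Proposition~\ref{P:Deriv}) and read off vanishing orders.
\end{enumerate}

Several ingredients are borrowed. The interpolation of power sums is due to Carlitz and to Anderson and Thakur \cite{AT90}. Our map is modelled on the description by Chang, Green and Mishiba \cite{CGM21} of all coordinates of a logarithmic vector as Taylor coefficients. The residues in Step~I imitate Thakur's construction of exponentials from shtuka functions \cite{T93}. Binary relations are applied to truncated sums, as in Step~II, in Tsui's work on finite MZV's \cite{Ts26}. All transcendence input is contained in Theorems~\ref{T:Known} and~\ref{T:Odd} below.

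\subsection{Outline of this paper}
Section~2 collects the known results that we use. Sections~3--6 carry out (I)--(IV). Theorems~\ref{T:Two} and~\ref{T:All} are proved in Section~5. Theorem~\ref{T:Digit} is proved in Section~6, which ends with a comparison with the tables of \cite{C16}.

\section{Preliminaries}

\subsection{Notation}
We put $y_i=y^{q^i}=Y_i-\theta_i$, write $\ord=\ord_y$, and normalize $|\theta|_\infty=q$. The set of polynomials of degree $<d$, including $0$, is $A_{<d}$, and the set of monic polynomials of degree $d$ is $A_{+,d}$. The coefficient of a monomial $m$ in $f$ is $\coef_m f$. For $\fs=(s_1,\dots,s_r)\neq\emptyset$ we put $\fs'=(s_2,\dots,s_r)$ and $S_d(\fs)=S_{<d+1}(\fs)-S_{<d}(\fs)$, so that $S_d(\fs)=S_d(s_1)S_{<d}(\fs')$. We set $S_d(\fs)=0$ for $d<0$. Finally, $L$, $S(\fs)$ and $T(\fs)$ denote the sequences $L_d$, $S_d(\fs)$ and $S_{<d}(\fs)$ for $d\ge0$, and $\sigma$ is the shift $(\sigma f)_d=f_{d+1}$.

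\subsection{Power sums}
Define $h_s,g_j\in k[Y]$ by
\[
\frac1{1-E(Y;z)}=\sum_{s\ge1}h_sz^{s-1},\qquad \frac z{E(Y;z)}=\sum_{j\ge0}g_jz^j.
\]
Thus $P_j=\alpha^jg_j$, and $P_j=0$ for $A$-odd $j$. With $D_i=\prod_{m<i}(\theta_i-\theta_m)$, Carlitz's formula (see \cite{Ca35, T04}) reads
\[
E(\theta_d;x/L_d)=\sum_{i=0}^d\frac{x^{q^i}}{D_iL_{d-i}^{q^i}}=\frac1{D_d}\prod_{a\in A_{<d}}(x-a),
\]
and this polynomial equals $1$ on $A_{+,d}$. Taking the logarithmic derivatives of the polynomial and of $1$ minus it gives
\begin{equation}\label{E:Interp}
L^sS(s)=h_s,\qquad [j]=g_j,\qquad \langle j\rangle=P_j
\end{equation}
for all $s\ge1$ and all $A$-even $j>0$. In particular $[q-1]=y^q/D_1$.

Fix $\vartheta$ with $\vartheta^{q-1}=-\theta$. We have $\tilde\pi=\vartheta^q\prod_{m\ge1}(1-\theta/\theta_m)^{-1}$, so
\begin{equation}\label{E:Lasymp}
\lim_{d\to\infty}L_d/\vartheta^{q^{d+1}}=1/\tilde\pi .
\end{equation}
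If $n>0$ is $A$-even then $\zeta_A(n)\in k^\times\tilde\pi^n$ \cite{Ca35}. If $n$ is $A$-odd then $\tilde\pi^n\notin k_\infty$.

\subsection{Review of results on relations}
Thakur's product formula (\cite{T10}; see also \cite[\S2.3]{CCM23}) states that $T(\fs)T(\ft)$ is an $\FF_p$-linear combination of sequences $T(\fu)$ with $|\fu|=|\fs|+|\ft|$ and $\dep\fu\le\dep\fs+\dep\ft$. The same formula therefore holds for the $[\fs]$ and for the $\langle\fs\rangle$.

Following Todd \cite{To18}, a \emph{binary relation} of weight $w$ is an identity
\[
\sum_{|\fs|=w}a_\fs S_d(\fs)+\sum_{|\fs|=w}b_\fs S_{d+1}(\fs)=0\quad\text{for all }d\in\ZZ,
\]
with $a_\fs,b_\fs\in k$.

\begin{theorem}[\cite{ND21, CCM23, IKLNP24}]\label{T:Known}
\leavevmode
\begin{enumerate}
\item With $\cZ_0=k$, we have
\[
Z(x):=\sum_{w\ge0}(\dim_k\cZ_w)x^w=\frac{1-x^q}{1-x-\dots-x^q}.
\]
\item If $w\ge1$ and $\sum_{|\fs|=w}c_\fs\zeta_A(\fs)=0$ with $c_\fs\in k$, then $c_\fs=a_\fs+b_\fs$ for some binary relation of weight $w$.
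\end{enumerate}
\end{theorem}

Part (2) holds because the generators of the space of relations given in \cite{CCM23} are obtained, in the appendix of that paper, from binary relations. See \cite[\S\S2.3--2.4]{Ts26} for a summary.

Let $\cM_w$ be the $k$-span of the $S(\fs)$ with $|\fs|=w$. Summing the binary relation in (2) over all integers below $d$ gives $\sum c_\fs T(\fs)=-\sum b_\fs S(\fs)$. Hence
\begin{equation}\label{E:Telescope}
\sum_{|\fs|=w} c_\fs\zeta_A(\fs)=0\quad\Longrightarrow\quad g:=\sum c_\fs T(\fs)\ \text{ and }\ \sigma g\ \text{ lie in }\cM_w .
\end{equation}

\begin{theorem}[{Chang \cite[Thm.~3.1.1]{C16}}]\label{T:Odd}
In any $k$-linear relation among $\zeta_A(n)$ and the $\zeta_A(n-j,j)$ with $0<j<n$, the coefficient of $\zeta_A(n-j,j)$ is zero for every $A$-odd $j$.
\end{theorem}

\section{Step I: A distribution relation}

\subsection{The formulation}
For $e\ge0$ and $s\ge1$ put
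\[
\alpha_e=\frac{\alpha}{\prod_{m=1}^e(\theta-Y_m)},\qquad \bS_e(s)=\alpha_e^s\,h_s(Y_e)\in\power{k}{y}.
\]
The constant term of $\bS_e(s)$ is $S_e(s)$.

\begin{proposition}\label{P:Expand}
We have $\bS_e(s)=S_e(s)+\sum_{j\ge s}c_{e,s,j}P_j$, where
\[
c_{e,s,j}=(-1)^{s-1}\binom{j-1}{s-1}\theta^{-ej}\sum_{a\in A_{+,e}}a^{j-s}.
\]
In particular $S_e(s)$ and all the $c_{e,s,j}$ have absolute value at most $q^{-es}$.
\end{proposition}

To prepare the proof, consider
\[
R_e(t)=\prod_{m=0}^{e}\frac1{t-\theta_m}\prod_{m>e}\frac{t-Y_m}{t-\theta_m}\in\power{k(t)}{y},
\qquad r_{e,i}=\Res_{t=\theta_i}R_e(t).
\]
Each coefficient of $R_e$ has only simple poles, all among the $\theta_i$. Explicitly, for every $M>\max(e,i)$,
\begin{equation}\label{E:Residue}
r_{e,i}=\frac{\prod_{e<m<M}(\theta_i-Y_m)}{\prod_{m<M,\,m\ne i}(\theta_i-\theta_m)}\prod_{m\ge M}\frac{\theta_i-Y_m}{\theta_i-\theta_m}.
\end{equation}
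So $\ord r_{e,i}$ is $0$ for $i\le e$ and $q^i$ for $i>e$. Taking $M=e+i+1$ shows that $r_{e,0}=\alpha_e$ and that
\[
\psi_e(x):=\sum_{i\ge0}r_{e,i}x^{q^i}=E(Y_e;\alpha_ex)\in\power{k[x]}{y}.
\]
In particular $\psi_0(x)/\alpha=x-\varphi(xy)$, where $\varphi(x)=\sum_{i\ge1}\varphi_ix^{q^i}$ with $\varphi_i\in\power{k}{y}$ and $\varphi_i\equiv1/(\theta_i-\theta)\bmod y$. The geometric series gives
\begin{equation}\label{E:Geom}
P_j=\sum_{\kappa\ge1}y^{j+\kappa}\coef_{x^{j+\kappa}}\varphi(x)^\kappa\qquad(j>0).
\end{equation}
Thus $\ord P_j>j$, and the term with index $\kappa$ vanishes unless $q\mid j+\kappa$ and $\ell(j+\kappa)\le\kappa$.

\begin{proof}[Proof of Proposition~\ref{P:Expand}]
We have $R_e=(t-Y_{e+1})R_{e+1}$, and the substitution $(\theta,y)\mapsto(\theta^q,y^q)$ turns $R_e$ into $(t-\theta)R_{e+1}$. Taking residues,
\[
\psi_e(x)=\psi_{e+1}(\theta x)-Y_{e+1}\psi_{e+1}(x),\qquad \psi_e(x)^q=\psi_{e+1}(\theta x)-\theta\psi_{e+1}(x).
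\]
Solving these equations gives
\begin{equation}\label{E:Func}
\begin{aligned}
(\theta-Y_{e+1})\psi_{e+1}(x)&=\psi_e(x)-\psi_e(x)^q,\\
(\theta-Y_{e+1})\psi_{e+1}(\theta x)&=\theta\psi_e(x)-Y_{e+1}\psi_e(x)^q.
\end{aligned}
\end{equation}
The residue theorem, applied to $R_{e+1}$, $t^eR_e$ and $R_e/t$, gives
\[
\psi_{e+1}(1)=0,\qquad\psi_e(\theta^e)=1,\qquad\psi_e(1/\theta)=-R_e(0)\ne0.
\]
By \eqref{E:Func} at $x=1/\theta$, the roots of $\theta X-Y_{e+1}X^q$ are therefore the $\psi_e(\beta/\theta)$ with $\beta\in\FF_q$. Put $\Phi_e=\alpha_e/\psi_e\in\power{k(x)}{y}$. Partial fractions in $X=\psi_e(x)$ give
\[
\Phi_{e+1}(\theta x)=\frac{\alpha_e}{\theta\psi_e(x)-Y_{e+1}\psi_e(x)^q}=\frac1\theta\sum_{\beta\in\FF_q}\Phi_e\Big(x+\frac\beta\theta\Big).
\]
By induction we obtain the distribution relation
\[
\Phi_e(x)=\theta^{-e}\sum_{a\in A_{<e}}\Phi_0\Big(\frac{x+a}{\theta^e}\Big).
\]
Since $\Phi_0(x)=\sum_{j\ge0}P_jx^{j-1}$ and $\psi_e(\theta^e)=1$, it follows that
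\[
\sum_{s\ge1}\bS_e(s)x^{s-1}=\frac{\alpha_e}{1-\psi_e(x)}=\Phi_e(\theta^e-x)=\sum_{a\in A_{+,e}}\sum_{j\ge0}\theta^{-ej}P_j\,(a-x)^{j-1}.
\]
Now compare the coefficients of $x^{s-1}$.
\end{proof}

\subsection{The level of $P_j$}
For an $A$-even $j>0$, define its \emph{level} $v\ge1$ by $\ell(j-1)=(q-1)v-1$. Put
\[
\lambda_{il}=\frac{\theta_l-Y_l}{\theta_i-Y_l}\prod_{m>l}\frac{\theta_i-\theta_m}{\theta_i-Y_m}\in\power{k}{y_l}\quad(0\le i\le l),\qquad\lambda_{il}=0\quad(i>l).
\]

\begin{lemma}\label{L:Level}
If $j$ has level $v$, then $P_j\in\power{k}{y_v}$. More precisely, let $M>v$ satisfy $Q:=q^M>j$, and let $a_0,\dots,a_{M-1}$ be the digits of $Q-j$. Then, modulo $\power{k}{y_{v+1}}$,
\[
P_j\equiv\alpha^{Q}\coef_{w_v^qw_{v+1}^{q-1}\cdots w_{M-1}^{q-1}}\prod_{i<M}\Big(\sum_{l=v}^{M-1}\lambda_{il}w_l\Big)^{a_i},
\]
where the $w_l$ are variables. Moreover $\ord P_{q^v-1}=q^v$.
\end{lemma}

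\begin{proof}
Let $\lambda(w)$ be the compositional inverse of $\psi_0$. We regard $\FF_q$-linear series as twisted power series in the $q$th power map $\tau$. Then \eqref{E:Func} gives $(1-\tau)\psi_0\theta=(\theta-Y_1\tau)\psi_0$. Writing $\lambda=(\sum_i\mu_i\tau^i)(1-\tau)$, we get $\theta\lambda=(\sum_i\mu_i\tau^i)(\theta-Y_1\tau)$, that is, $(\theta-\theta_i)\mu_i=(\theta-Y_i)\mu_{i-1}$. As $\mu_0=1/\alpha$, this gives $\mu_i=\prod_{m>i}(\theta-\theta_m)/(\theta-Y_m)$. Hence $\mu_l-\mu_{l-1}=\lambda_{0l}$ for $l\ge1$, and
\[
\lambda(w)^{q^i}=\sum_l\lambda_{il}w^{q^l}.
\]
Substitute $w=\psi_0(x)$ in $P_j=\Res_{x=0}x^{-j}\alpha\,dx/\psi_0(x)$. For any power $Q>j$ of $q$ we have $\lambda^{-Q}=\alpha^Qw^{-Q}(1+O(w^Q))$, so
\[
P_j=\coef_{w^0}\lambda(w)^{-j}=\alpha^Q\coef_{w^Q}\lambda(w)^{Q-j}.
\]
In particular $P_{q^v-1}=\alpha^{q^v}\lambda_{0v}$, which has order $q^v$.

In general, $P_j/\alpha^Q$ is the sum of the coefficients in $\prod_i(\sum_l\lambda_{il}w_l)^{a_i}$ of the monomials $\prod w_l^{f_l}$ with $\sum f_lq^l=Q$. For such a monomial,
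\[
\sum f_l=\sum a_i=1+(q-1)(M-v).
\]
Let $l_0$ be the least $l$ with $f_l>0$. The coefficient of the monomial lies in $\power{k}{y_{l_0}}$. In the addition $\sum f_lq^l=q^M$, each carry lowers the number of summands by $q-1$, so there are exactly $M-v$ carries. There is at least one at each of the places $l_0,\dots,M-1$. Thus $l_0\ge v$, and equality forces $f_v=q$ and $f_l=q-1$ for $v<l<M$.
\end{proof}

It follows that $W\subset\power{k}{y^q}$, which is the first assertion of Theorem~\ref{T:Two}.

\section{Step II: The algebra of truncated sums}

\subsection{The formulation}
For each $w\ge0$ choose indices of weight $w$ whose MZV's form a basis of $\cZ_w/\zeta_A(q-1)\cZ_{w-q+1}$, where $\cZ_m=0$ for $m<0$. Let $\cB$ be the set of all chosen indices; it contains $\emptyset$. By induction on $w$, the values
\begin{equation}\label{E:Basis}
\zeta_A(\fb)\zeta_A(q-1)^i\qquad(\fb\in\cB,\ i\ge0,\ |\fb|+(q-1)i=w)
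\end{equation}
form a basis of $\cZ_w$.

\begin{theorem}\label{T:Free}
The $[\fb]$ with $\fb\in\cB$ form a $k[Y]$-basis of $\cA$, and
\[
F^n=\bigoplus_{\fb\in\cB}y^{\max(n-|\fb|,0)}k[Y]\,[\fb].
\]
For $n\ge1$, the span $\cW_n$ of all the $\langle\ft\rangle$ in $\cA/F^n$ has dimension at least $\dim_k\cZ_n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:Free}}
\underline{Independence}. Suppose that $\sum u_\fb[\fb]=0$ with $u_\fb\in k[Y]$ not all zero. Let $m$ be the maximum of $(q-1)\deg u_\fb+q|\fb|$. Divide the $d$th term of the relation by $\vartheta^{mq^d}$ and let $d\to\infty$. By \eqref{E:Lasymp} we obtain
\[
\sum c_\fb\,\zeta_A(\fb)/\tilde\pi^{|\fb|}=0\qquad(c_\fb\in k^\times),
\]
where $\fb$ runs over the indices attaining the maximum. Their weights are all congruent to $m$ modulo $q-1$. Let $w$ be the largest of them. Since $\tilde\pi^{q-1}\in k^\times\zeta_A(q-1)$, multiplying by $\tilde\pi^w$ gives a nontrivial relation among the values \eqref{E:Basis}, a contradiction.

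\underline{Generation}. The first two assertions will follow once we show that
\begin{equation}\label{E:Span}
[\fs]\in\sum_{\fb\in\cB,\ |\fb|\le w}y^{w-|\fb|}k[Y]\,[\fb]\qquad\text{whenever }|\fs|=w.
\end{equation}
This is clear for $w=0$. Let $w\ge1$, and let $\cA_{<w}$ be the $k[Y]$-span of the $[\ft]$ with $|\ft|<w$. By induction it has the basis $\{[\fb];\ \fb\in\cB,\ |\fb|<w\}$. By \eqref{E:Interp} we have $L^{|\fu|}S(\fu)=h_{u_1}[\fu']$ for every $\fu\ne\emptyset$. This has two consequences. First, $L^w\cM_w\subset\cA_{<w}$. Second, $[\fb]^+:=L^{|\fb|}\sigma T(\fb)$ differs from $[\fb]$ by an element of $\cA_{<|\fb|}$, so the $[\fb]^+$ with $|\fb|<w$ also form a basis of $\cA_{<w}$.

Write $\zeta_A(\fs)=\sum c_{\fb,i}\zeta_A(\fb)\zeta_A(q-1)^i$ in the basis \eqref{E:Basis} and put
\[
g=T(\fs)-\sum c_{\fb,i}T(\fb)T(q-1)^i.
\]
By the product formula and \eqref{E:Telescope}, both $L^wg$ and $L^w\sigma g$ lie in $\cA_{<w}$. Write $L^wg=\sum_{|\fb|<w}u_\fb(Y)[\fb]$. Since $\sigma Y=Y^q$ and $\sigma L=(\theta-Y^q)L$, applying $\sigma$ gives
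\[
(\theta-Y^q)^wL^w\sigma g=\sum_{|\fb|<w}u_\fb(Y^q)(\theta-Y^q)^{|\fb|}[\fb]^+.
\]
So $(\theta-Y^q)^{w-|\fb|}$ divides $u_\fb(Y^q)$, which means that $y^{w-|\fb|}$ divides $u_\fb$. Finally,
\[
[\fs]=L^wg+\sum c_{\fb,i}(y^q/D_1)^i[\fb],
\]
and $qi\ge w-|\fb|$ in the last sum. This proves \eqref{E:Span}.

\underline{Dimension}. By the product formula, $\cW_n$ contains $\langle\fb\rangle\langle q-1\rangle^i$, which is $y^{qi}[\fb]$ times a unit of $\power{k}{y}$. Those with $|\fb|+qi<n$ are linearly independent in $\cA/F^n$. Since $\sum_{\fb\in\cB}x^{|\fb|}=(1-x^{q-1})Z(x)$, their number is the coefficient of $x^n$ in
\[
\frac{x}{1-x}\cdot\frac{(1-x^{q-1})Z(x)}{1-x^q}=\frac{x+\dots+x^{q-1}}{1-x-\dots-x^q}=Z(x)-1,
\]
by Theorem~\ref{T:Known}(1). This coefficient is $\dim_k\cZ_n$.\qed

\section{Step III: The identity}

\subsection{The regulator}
Fix $n\ge1$. Consider the sequences $f$ such that $uL^nf\in\cA$ for some $u\in k[Y]$ with $u(\theta)\ne0$. For such $f$ put
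\[
\ev(f)=\alpha^nu^{-1}\cdot(uL^nf)\in\cA/F^n.
\]
This is independent of $u$ and $k$-linear in $f$.

\begin{lemma}\label{L:Small}
Let $\fs$ have weight $n$ and depth $r$. Then $\ev(S(\fs))=\langle\fs'\rangle$. For every $e\ge0$, the element $\ev(\sigma^eS(\fs))$ is defined and is a linear combination of the $\langle\ft\rangle$ with $\dep\ft<r$ and $|\ft|<n$, with coefficients in $k$ of absolute value at most $q^{-e}$.
\end{lemma}

\begin{proof}
Split the sum $S_{d+e}(\fs)$ according to the number $i$ of polynomials of degree at least $d$. By \eqref{E:Interp} we have $L^s\sigma^eS(s)=h_s(Y_e)/\prod_{m=1}^e(\theta-Y_m)^s$. Therefore
\begin{equation}\label{E:Ev}
\ev(\sigma^eS(\fs))=\sum_{i=1}^r\ \sum_{e=e_1>\dots>e_i\ge0}\bS_{e_1}(s_1)\cdots\bS_{e_i}(s_i)\,\langle s_{i+1},\dots,s_r\rangle .
\end{equation}
Expand each $\bS_{e_l}(s_l)$ by Proposition~\ref{P:Expand} as a constant plus a combination of elements $\langle j\rangle$ with $j\ge s_l$. Every resulting term has a coefficient of absolute value at most $q^{-e}$. A term in which no factor contributes its constant has total weight at least $n$, so it vanishes in $\cA/F^n$ by the product formula. Any other term has total depth at most $(i-1)+(r-i)<r$, and the product formula puts it in the required form. For $e=0$ only the term $S_0(s_1)\langle\fs'\rangle=\langle\fs'\rangle$ remains.
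\end{proof}

\begin{theorem}\label{T:Reg}
The formula
\[
\Reg(1\otimes\zeta_A(\fs))=\sum_{e\ge0}\ev(\sigma^eS(\fs))
\]
defines an isomorphism $k_\infty\otimes_k\cZ_n\to k_\infty\otimes_k\cW_n$. For every $r$ it maps $k_\infty\otimes_k\cZ_n^r$ onto $k_\infty\otimes_k\cW_n^r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Small} the series converges in the finite-dimensional space $k_\infty\otimes_k\cW_n$. Suppose that $\sum c_\fs\zeta_A(\fs)=0$ with $c_\fs\in k$, and let $g\in\cM_n$ be as in \eqref{E:Telescope}. Then $\sum c_\fs S(\fs)=\sigma g-g$, so the corresponding combination of the series is $\lim_e\ev(\sigma^eg)-\ev(g)$. The limit is zero by Lemma~\ref{L:Small}, and $\ev(g)=0$ because $L^ng=\sum c_\fs[\fs]\in F^n$. So $\Reg$ is well defined.

Fix $r$. Let $H_n$ be the $k_\infty$-vector space with basis the indices $\ft$ with $\dep\ft<r$ and $|\ft|<n$. There are surjections
\[
\begin{aligned}
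\mu_n&\colon H_n\to k_\infty\otimes_k\cZ_n^r,&\ft&\mapsto1\otimes\zeta_A(n-|\ft|,\ft),\\
\nu_n&\colon H_n\to k_\infty\otimes_k\cW_n^r,&\ft&\mapsto1\otimes\langle\ft\rangle .
\end{aligned}
\]
By Lemma~\ref{L:Small},
\begin{equation}\label{E:U}
\Reg\circ\mu_n=\nu_n\circ\Theta_n
\end{equation}
for a matrix $\Theta_n$ over $\power{\FF_q}{1/\theta}$ that is congruent to the identity modulo $1/\theta$. Since $\Theta_n$ is invertible, the second assertion follows. Taking $r=n$ shows that $\Reg$ is surjective. It is then injective by the dimension bound in Theorem~\ref{T:Free}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:All}}
Part (1) is contained in Theorem~\ref{T:Reg}. Part (2) follows because reduction modulo $F^n$ maps $\cW^r_{n+1}$ onto $\cW^r_n$ for every $r$.

For (3), we use the notation of the preceding proof. For a subspace $I\subset H_n$, let $\overline I$ be the reduction modulo $1/\theta$ of the vectors of $I$ with coordinates in $\power{\FF_q}{1/\theta}$. Then $\dim_{\FF_q}\overline I=\dim_{k_\infty}I$, and a set of indices that is a basis of $\overline H_n/\overline I$ is also a basis of $H_n/I$. Since $\Reg$ is injective, \eqref{E:U} gives $\Ker\nu_n=\Theta_n(\Ker\mu_n)$. So these two kernels have the same reduction, say $J_n$.

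The projection $H_{n+1}\to H_n$ that discards the indices of weight $n$ maps $\Ker\nu_{n+1}$ into $\Ker\nu_n$, and hence $J_{n+1}$ into $J_n$. Therefore a set of indices $\cC_n$ that is a basis of $\overline H_n/J_n$ is independent in $\overline H_{n+1}/J_{n+1}$, and can be enlarged to a set of indices $\cC_{n+1}$ that is a basis there. Each $\cC_n$ is a basis of $H_n/\Ker\mu_n$, as required.\qed

\subsection{Proof of Theorem~\ref{T:Two}}
Let $V_n'$ be the $k$-span of the $\zeta_A(n-j,j)$ with $j$ $A$-even and $0<j<n$, and put $V_n=V_n'+k\zeta_A(n)$. By Theorem~\ref{T:Free}, $k[y]/(y^n)$ embeds in $\cA/F^n$. The image $W_n$ of $W$ in it has dimension $\rho(n)$ and is spanned by the $P_j$ with $j<n$.

Put $\bS^\circ_e(s)=\bS_e(s)-S_e(s)$. For $A$-even $j>0$ and $s=n-j>0$, formula \eqref{E:Ev} gives $\Reg(1\otimes\zeta_A(n))=\zeta_A(n)P_0$ and
\begin{multline}\label{E:RegTwo}
\Reg(1\otimes\zeta_A(s,j))=P_j+\zeta_A(s,j)P_0\\
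+\sum_{e\ge1}\Big(S_e(s)\Big(P_j+\sum_{e'<e}\bS_{e'}^\circ(j)\Big)+S_{<e}(j)\bS^\circ_e(s)\Big).
\end{multline}
By Proposition~\ref{P:Expand}, these elements are obtained from the $P_j$, with $j$ $A$-even and $0\le j<n$, by a matrix congruent to the identity modulo $1/\theta$. So $\Reg$ maps $k_\infty\otimes_kV_n$ isomorphically onto $k_\infty\otimes_kW_n$, and $\dim_kV_n=\rho(n)$. Part (1) now follows from Theorem~\ref{T:Odd}.

If $n$ is $A$-even then $k\tilde\pi^n=k\zeta_A(n)$, so $\varepsilon_n=0$. If $n$ is $A$-odd then $\tilde\pi^n\notin k_\infty$. By Theorem~\ref{T:Odd} we then have $\varepsilon_n=1$ if $\zeta_A(n)\in V_n'$, and $\varepsilon_n=0$ otherwise. So part (2) follows from the next result.

\begin{proposition}
If $n\le q^2$ and $\ell(n-1)<q-1$, then $\zeta_A(n)\notin V_n'$. If $\ell(n-1)\ge q-1$, or if $q$ is prime and $n>q^2$, then $\zeta_A(n)\in V_n'$.
\end{proposition}

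\begin{proof}
In the first case write $n-1=n_0+n_1q$ in digits. Then $V_n$ has $n_1+1$ given generators. For $i\le n_1$ the series $P_{(q-1)i}=P_{q-1}^i$ has order $qi<n$. So $\rho(n)\ge n_1+1$ and the generators are independent.

For the other cases, suppose that $\zeta_A(n)\notin V'_n$. Then some nonzero linear form $\phi$ on $k_\infty\otimes_kW_n$ kills all the elements \eqref{E:RegTwo}. Write $a\sim b$ for $|a-b|_\infty<|b|_\infty$. We claim that, after rescaling $\phi$,
\begin{equation}\label{E:Phi}
\phi(P_j)\sim S_1(n-j)\qquad(0<j<n,\ j\text{ $A$-even}).
\end{equation}
Given $s\ge1$, let $m$ be the least positive $A$-even integer with $p\nmid\binom{s-1+m}{m}$; it exists by Lucas' theorem. For $e\ge1$, expand the summands of $S_e(s)$ and $c_{e,s,j}$ in powers of the constant term of $a$, and sum over that constant term first. Using
\[
\binom{j-1}{s-1}\binom{j-s}{i}=\binom{s-1+i}{i}\binom{j-1}{s-1+i},
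\]
we find that $|S_1(s)|_\infty=q^{-s-m}$ and that $|S_e(s)|_\infty,|c_{e,s,j}|_\infty\le q^{-e(s+m)}$. Hence $\zeta_A(s,j)\sim S_1(s)$, and \eqref{E:RegTwo} gives
\[
|\phi(P_j)+\zeta_A(s,j)\phi(P_0)|_\infty\le|S_1(s)|_\infty\max_{i>0}|\phi(P_i)|_\infty\qquad(s=n-j).
\]
As $|S_1(s)|_\infty<1$ and $\phi\ne0$, this forces $\max_{i>0}|\phi(P_i)|_\infty<|\phi(P_0)|_\infty$. Normalizing $\phi(P_0)=-1$ gives \eqref{E:Phi}.

Suppose that $\ell(n-1)\ge q-1$, and let $j>0$ be the largest $A$-even integer below $n$. A nonzero term of \eqref{E:Geom} with $j+\kappa\le n-1$ would give
\[
\ell(n-1)\le\ell(j+\kappa)+(n-1-j-\kappa)\le n-1-j\le q-2.
\]
So $P_j\equiv0\bmod y^n$, contradicting \eqref{E:Phi}.

Finally suppose that $q=p$, $n>p^2$ and $m:=\ell(n-1)\le p-2$. Write $n-1=n_0+n_1p+N$, where $n_0,n_1$ are digits and $N$ is a positive multiple of $p^2$. Put $l=\ell(N)$ and $j_i=N-l-(p-1)i$ for $i=0,1$. Both $j_i$ are $A$-even, exceed $N-p^2$, and have level $v(N)\ge2$. By Lemma~\ref{L:Level}, $P_{j_i}\equiv c_iy^N\bmod y^n$ for some $c_i\in k$.

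In \eqref{E:Geom}, the terms with $j_i+\kappa<N$ vanish: the only candidate is $j_1+\kappa=N-p$, and there $\ell(N-p)\ge p-1>\kappa$. Thus $c_0$ and $c_1$ are the coefficients of $x^N$ in $\varphi^l$ and $\varphi^{l-1}\cdot\varphi^p$ at $y=0$. Each is a product of $l$ additive series in which the coefficient of $x^{p^i}$ is $\sim1/\theta_i$ for $i\ge2$. Up to order, $N$ is a sum of $l$ powers of $p$ in only one way, and the number $C$ of orderings is prime to $p$ because $l<p$. So $c_0\sim C\theta^{-N}\sim c_1$, and \eqref{E:Phi} gives $S_1(n-j_0)\sim S_1(n-j_1)$.

On the other hand, $\sum_sS_1(s)x^{s-1}=\sum_{\kappa\ge0}(x-x^p)^\kappa/L_1^{\kappa+1}$, and $n-j_i-1$ has the digits $m-n_1-i$ and $n_1+i$. Therefore
\[
S_1(n-j_i)\sim(-1)^{n_1+i}\binom{m}{n_1+i}L_1^{-m-1}.
\]
It follows that $p$ divides $\binom{m+1}{n_1+1}$. This is impossible, since $n_1+1\le m+1<p$.
\end{proof}

\section{Step IV: The digit rule}
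Throughout this section $q=p$ is prime, except in the final remark.

\subsection{A derivative formula}
The following is a special case of Carlitz's criterion for the vanishing of power sums; see \cite{DV96}.

\begin{lemma}\label{L:Carlitz}
Let $H,v\ge1$. The sum $\sum_{c\in A_{<v}}c^H$ is zero if $\ell(H)<(p-1)v$, and nonzero if $\ell(H)=(p-1)v$.
\end{lemma}

\begin{proof}
Expand $(\sum_{m<v}c_m\theta^m)^H$ and sum over the $c_m\in\FF_p$. The nonzero terms correspond to the decompositions $H=H_0+\dots+H_{v-1}$ without carries in which each $H_m$ is positive and $A$-even. Such a term has degree $\sum mH_m$. In the first case there are none. In the second, each $H_m$ has digit sum $p-1$, and the degree is maximal for exactly one decomposition: the one that gives the $p-1$ largest powers of $p$ to $H_{v-1}$, the next $p-1$ to $H_{v-2}$, and so on.
\end{proof}

Fix $v\ge1$. Write $r_i=r_{v-1,i}$, and let $\partial_v=d/dy_v$ act on $\power{k}{y_v}$. For $j$ of level $v$, let $\delta_0,\delta_1,\dots$ be the digits of $j-1$ and put
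\[
G_j=\prod_ir_i^{\delta_i}\cdot\sum_{c\in A_{<v}}c(Y_v)\,c(\theta)^{j-1}.
\]
By Lemma~\ref{L:Carlitz} with $H=p^v+j-1$,
\begin{equation}\label{E:OrdG}
\ord G_j=\sum_{i\ge v}\delta_ip^i\qquad\text{if }\delta_v\le p-2.
\end{equation}

\begin{proposition}\label{P:Deriv}
There is a unit $u_v\in\power{k}{y}$ such that $\partial_vP_j\in\FF_p^\times u_vG_j$ for every $j$ of level $v$.
\end{proposition}

\begin{proof}
Take $M$ as in Lemma~\ref{L:Level}, so that $a_i=p-1-\delta_i$. Let $X_0,\dots,X_{M-1}$ be variables and put $U_l=\sum_i\lambda_{il}X_i$ for $v\le l<M$. If the $\lambda_{il}$ are treated as variables over $\QQ$, then expanding $\exp(\sum\lambda_{il}X_iw_l)$ in two ways gives, in multi-index notation,
\[
\coef_{w^f}\prod_i\Big(\sum_l\lambda_{il}w_l\Big)^{a_i}=\frac{a!}{f!}\coef_{X^a}\prod_lU_l^{f_l}.
\]
Take $f=(p,p-1,\dots,p-1)$ and differentiate with respect to $\lambda_{iv}$. The result has no denominator divisible by $p$, so it can be reduced modulo $p$. Since $\partial_v$ kills $\power{k}{y_{v+1}}$, Lemma~\ref{L:Level} and the chain rule give
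\[
\partial_vP_j\in\FF_p^\times\alpha^Q\,\eta\Big(X^\delta\,(\partial_vU_v)\prod_{l=v}^{M-1}U_l^{p-1}\Big),
\]
where $\eta$ is the coefficient of $(X_0\cdots X_{M-1})^{p-1}$.

We work over $\laurent{k}{y}$. Up to a scalar, $\eta$ is the only linear form on the homogeneous polynomials of degree $(p-1)M$ that kills all multiples of $p$th powers of linear forms. So a linear change of variables multiplies it by a nonzero constant. Let $z_0,\dots,z_{v-1}$ be variables, put $z(t)=\sum_{m<v}z_mt^m$, and let $\pi$ be the substitution $X_i\mapsto r_iz(\theta_i)$. It is surjective on linear forms, by Vandermonde's determinant. By \eqref{E:Residue} and the residue theorem,
\[
\pi(U_l)=(\theta_l-Y_l)\sum_{i\le l}\Res_{t=\theta_i}\frac{z(t)\prod_{v\le m<l}(t-Y_m)}{\prod_{m\le l}(t-\theta_m)}=0.
\]
In the same way, with $\Pi(t)=\prod_{m<v}(t-\theta_m)$,
\[
\pi(\partial_vU_v)=-\sum_{i<v}\Res_{t=\theta_i}\frac{z(t)}{(t-Y_v)\Pi(t)}=\frac{z(Y_v)}{\Pi(Y_v)}.
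\]
The $U_l$ are independent, because $(\lambda_{il})$ is triangular with nonzero diagonal. So we may use the $U_l$ and lifts of the $z_m$ as new variables. We find that $\partial_vP_j$ is the coefficient of $(z_0\cdots z_{v-1})^{p-1}$ in
\[
z(Y_v)\prod_i\big(r_iz(\theta_i)\big)^{\delta_i},
\]
up to $\FF_p^\times$ and a factor depending only on $v$ and $M$. This form has degree $(p-1)v$, so the coefficient is $(-1)^v$ times the sum of its values on $\FF_p^v$, which is $(-1)^vG_j$.

For $j=p^v-1$ both $\partial_vP_j$ and $G_j$ are units, by Lemma~\ref{L:Level} and \eqref{E:OrdG}. So the factor is a unit, and up to $\FF_p^\times$ it does not depend on $M$.
\end{proof}

\subsection{Where the digit rule holds}

\begin{lemma}\label{L:Lower}
Every $N>0$ in $\cD_p$ is the order of some $P_j$ of level $v(N)$.
\end{lemma}

\begin{proof}
Put $v=v(N)\ge1$. For $i\ge v$ let $\delta_i$ be the digits of $N-p^v$. Then $\delta_v\le p-2$, and these digits have sum $\ell(N)-1\le(p-1)v-1$. Choose digits $\delta_0,\dots,\delta_{v-1}$ that bring the sum to $(p-1)v-1$, and put $j=1+\sum\delta_ip^i$. Then $\ord P_j$ is a multiple of $p^v$ exceeding $N-p^v$, so it is at least $N$. By \eqref{E:OrdG}, $\partial_vP_j$ has order $N-p^v$. Hence $\ord P_j=N$.
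\end{proof}

\begin{lemma}\label{L:Upper}
Let $N\in\cN_p$. If $v(N)=1$, or if $p=2$ and $v(N)=2$, then $N\in\cD_p$.
\end{lemma}

\begin{proof}
Let $g\in W$ have order $N$. If $v(N)=1$, then $\partial_1g/u_1$ has order $N-p$ and is a combination of the $G_j$ of level $1$. By \eqref{E:OrdG} these have distinct orders, each with digit sum at most $p-2$. So $\ell(N)\le p-1$.

Let $p=2$ and $v(N)=2$. The series $P_0$ and $P_1$ have orders $0$ and $2$, and the other $P_j$ lie in $y^4\power{k}{y^4}$. So $g$ involves neither $P_0$ nor $P_1$, and $N-4$ is the order of a combination of the series
\[
G_{2^i+1}=r_i\cdot(\theta_i+Y_2)\qquad(i\ge0).
\]
Fix $M\ge3$ and work modulo $y_M$. By \eqref{E:Residue}, these series span the same $k$-space as the $M$ coefficients of the monic polynomial
\[
\gamma(t)=(t+Y_2)^2(t+Y_3)\cdots(t+Y_{M-1}).
\]
For $\xi\in\FF_2$ the product telescopes, giving $\gamma(\xi)=\xi+Y_M\equiv\xi+\theta_M$. These are two independent linear relations among the coefficients, so the space has dimension at most $M-2$. The series with $i=0,3,4,\dots,M-1$ already have the $M-2$ distinct orders $0,8,16,\dots,2^{M-1}$. As $M$ is arbitrary, $N-4$ is zero or a power of $2$, and $\ell(N)\le2$.
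\end{proof}

\subsection{The first exception}

\begin{proposition}\label{P:Exception}
We have $B_p\in\cN_p$.
\end{proposition}

\begin{proof}
Put $v=v(B_p)$, which is $2$ for odd $p$ and $3$ for $p=2$. It suffices to find a combination of the $G_j$ of level $v$ with order $B_p-p^v$. Indeed, Proposition~\ref{P:Deriv} then gives $g\in W\cap\power{k}{y_v}$ whose first exponent not divisible by $p^{v+1}$ is $B_p$. Every multiple of $p^{v+1}$ below $B_p$ lies in $\cD_p$, and so by Lemma~\ref{L:Lower} is the order of an element of $W\cap\power{k}{y_{v+1}}$. Subtracting such elements removes the earlier terms of $g$.

\underline{The case of odd $p$}. Put $H=(p-3)p^2+(p-2)p^3+p^4$ and
\[
\omega(t,t')=\sum_{c\in A_{<2}}c(t)c(t')c(\theta)^H,\qquad\Delta(t,t')=(t-t')\omega(t,t').
\]
For $0\le i\le3$ the integer $j=H+p^i+1$ has level $2$, and
\[
G_j=C\,r_i\,\omega(\theta_i,Y_2),\qquad C=r_2^{p-3}r_3^{p-2}r_4,\qquad\ord C=H.
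\]
By \eqref{E:Residue}, the four series $G_j/C$ span modulo $y_4$ the same space as the coefficients of the cubic $(t-Y_3)\Delta(t,Y_2)$.

Lemma~\ref{L:Carlitz} gives $\omega(\theta_2,\theta_2)\ne0$, $\omega(\theta_2,\theta_3)\ne0$ and $\omega(\theta_3,\theta_3)=0$. So $\omega$ is not a product of a function of $t$ and a function of $t'$. The coefficients of $\Delta$ form a nonzero alternating $3\times3$ matrix, whence
\[
\Delta(t,t')=f_1(t)f_2(t')-f_2(t)f_1(t')
\]
with independent $f_1,f_2\in k[t]$ of degree at most $2$. If $f_1,tf_1,f_2,tf_2$ were dependent, we would have $f_1=b\,b_1$ and $f_2=b\,b_2$ with $b,b_1,b_2$ of degree at most $1$. Then $\omega$ would be a constant multiple of $b(t)b(t')$, which is false.

So these four polynomials are independent, and the coefficients of the cubic span the space generated by $f_1(Y_2)$, $f_2(Y_2)$, $Y_3f_1(Y_2)$ and $Y_3f_2(Y_2)$. This space contains $y_3\Delta(\theta_2,Y_2)$, of order $p^3+p^2<p^4$. Multiplying by $C$ gives the order $H+p^3+p^2=B_p-p^2$.

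\underline{The case $p=2$}. We have $\sum_{c\in A_{<3}}c(t_0)c(t_1)c(t_2)=\prod_{i<i'}(t_i+t_{i'})$, since permanents and determinants agree in characteristic $2$. Put $X=Y_4$ and work modulo $y^{128}$, so that $X^8=\theta_7$. For $0\le i<i'\le6$ and $j=2^i+2^{i'}+1$, formula \eqref{E:Residue} shows that $G_j$ is a nonzero constant times $\gamma(\theta_i)\gamma(\theta_{i'})$, where now
\[
\gamma(t)=(t^2+X)(t+X)(t+X^2)(t+X^4).
\]
We show that these elements span the whole ring $k[X]/(X^8-\theta_7)$. This suffices, as the ring contains $(X-\theta_4)^7=y^{112}$.

Let $\phi$ be a linear form that kills them, and put $\phi_m=\phi(X^m)$. The polynomial $(t+t')\gamma(t)\gamma(t')$ has degree $6$ in each variable, and $\phi$ kills its values on $\{\theta_0,\dots,\theta_6\}^2$. So $\phi$ kills every product of two coefficients of $\gamma$. The coefficients of $t^5$, $t^4$, $t^3$ and $t$ are
\[
1,\qquad a=X+X^2+X^4,\qquad b=X+X^3+X^5+X^6,\qquad c=X^4+X^6+X^7.
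\]
The vanishing of $\phi$ on $1,a^2,a,c^2,c,b$ gives, in turn,
\[
\phi_0=0,\quad\phi_4=\phi_2,\quad\phi_1=0,\quad\phi_6=\phi_2,\quad\phi_7=0,\quad\phi_5=\phi_2+\phi_3.
\]
Its vanishing on $ab$ and $ac$ then gives
\[
(1+\theta_7)\phi_2+\phi_3=0,\qquad\theta_7\phi_2+(1+\theta_7)\phi_3=0.
\]
The determinant is $\theta_7^2+\theta_7+1\ne0$, so $\phi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Digit}}
Lemma~\ref{L:Lower} and $P_0=1$ give $\cD_p\subset\cN_p$. The least multiple of $p^v$ with digit sum greater than $(p-1)v$ is $p^v(2p^v-1)$. This equals $B_p$ for $v=2$ when $p$ is odd, and for $v=3$ when $p=2$. So $B_p\notin\cD_p$, and by Lemma~\ref{L:Upper} every smaller element of $\cN_p$ lies in $\cD_p$. With Proposition~\ref{P:Exception} and Theorem~\ref{T:Two}, this proves (1).

For (2), elements of $W$ with distinct orders $N<p^M$ satisfying $v(N)=v$ are linearly independent modulo $\power{k}{y_{v+1}}+y_M\power{k}{y}$. By Lemma~\ref{L:Level}, the image of $W$ in this quotient is spanned by the $P_j$ with $0<j<p^M$ and $\ell(j-1)\le K$. There are at most $\binom{M+K}{K}$ of these. On the other hand, $\cD_p$ contains the $\binom{M-v-1}{K}$ sums of $p^v$ and $K$ distinct powers $p^i$ with $v<i<M$. Both counts are $(1+o(1))M^K/K!$.

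If $\cN_p$ were $p$-automatic, there would be only finitely many distinct sets $\{N;\ p^vN\in\cN_p\}$ as $v$ varies \cite[Thm.~6.6.2]{AS03}. By (2), their elements prime to $p$ have different growth rates for different $v$, a contradiction. If $\dim_k\cZ^2_n$ were eventually a quasi-polynomial, the bounded sequence $\rho(n+1)-\rho(n)$ would be eventually periodic, and $\cN_p$ would be automatic. This proves (3).\qed

\subsection{Comparison with computational data}
For $q=2$ our theorems give $d_n=\rho(n)$, and the elements of $\cN_2$ up to $120$ are
\begin{gather*}
0,\,2,\,4,\,8,\,12,\,16,\,20,\,24,\,32,\,36,\,40,\\
48,\,56,\,64,\,68,\,72,\,80,\,88,\,96,\,104,\,112,\,120.
\end{gather*}
For $q=3$ and $2\le n\le154$ they give
\[
d_n=\lceil n/2\rceil+\lceil n/9\rceil+\#\big\{N\in\{3,6,12,30,84\};\ N<n\big\}.
\]
Both agree with the tables in \cite[\S6.3]{C16}, which end with $d_{120}=21$ for $q=2$ and $d_{150}=97$ for $q=3$. The first values not given by the digit rule are $d_{121}=22$ and $d_{154}=100$ respectively.

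\begin{remark}
The digit rule does not carry over unchanged to base $q$ when $q$ is not prime. For $q=4$ the series $P_0$, $P_3$, $P_6$, $P_9$ and $P_{18}=P_9^2$ have orders $0,4,8,12$ and $24$, while $P_{12}$ and $P_{15}$ lie in $y^{16}\power{k}{y^{16}}$. Hence $20\notin\cN_4$, although $4\mid20$ and $\ell(20)=2$.
\end{remark}

\end{document}
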